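\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{lem}{Lemma}[section]
\newtheorem{rmk}[lem]{Remark}
\newcommand{\CC}{\mathbb C}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\OO}{\mathcal O}
\newcommand{\EE}{\mathcal E}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\CH}{\operatorname{CH}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\gon}{\operatorname{gon}}
\newcommand{\dv}{\operatorname{div}}
\title{\bf No algebraic surface receives an injective morphism from every curve}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{quote}
{\small{\bf Abstract.} Let $C$ be a very general complex curve of genus $g$, and let $f$ be a morphism from $C$ to a smooth projective rational surface of Picard number $\rho$, birational onto its image. We show that $f$ makes at least $g/4-1-\rho$ identifications of points, whatever the degree and the singularities of the image. It follows that there is no complex algebraic surface into which every smooth projective curve maps injectively.}
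\end{quote}

\section{Introduction}

Every smooth projective curve can be embedded in $\mathbf P^3$. Many other threefolds have this property, as G.~K.~Sankaran showed in [Sa]:

\medskip
\noindent{\bf Theorem (Sankaran).} {\it A smooth projective rationally connected threefold contains every smooth projective curve.}
\medskip

No surface does. A surface containing the very general curve of genus $g\geq 2$ is rational, so the smooth curves on a resolution of it form countably many linear systems. But $M_g$ is of general type for $g\geq 24$, by Harris, Mumford and Eisenbud ([HM], [EH]).

This argument fails if we ask only for an injective morphism. The image may then have unibranch singularities of any complexity, and the curves with given singularities do not form a linear system. For the plane, the problem was studied by R.~Piene [P] in terms of projections of space curves. She obtained the following obstruction.

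\medskip
\noindent{\bf Theorem (Piene).} {\it The general canonical curve of genus $4$ in $\mathbf P^3$ has no cuspidal projection to $\mathbf P^2$.}
\medskip

This concerns one linear system on the curve. In arbitrary degree, K.~Tono [T] bounded the number of cusps of a cuspidal plane curve in terms of its genus, but such a bound does not exclude any curve. We refer to G\"orlach [G\"o] for injections of varieties of any dimension into projective spaces. We know of no published answer, even for the plane, to the following

\medskip
\noindent{\bf Question.} {\it Is there an algebraic surface which receives an injective morphism from every smooth projective curve?}
\medskip

Any single curve embeds in a blow-up of the plane. An obstruction valid for all surfaces must therefore compare the genus with some measure of the size of the surface, and we will use the Picard number $\rho(X)$. If a morphism $f:C\to X$ is birational onto its image, its {\it number of identifications} is
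$$
\ell(f)=\sum_{x\in f(C)}\bigl(\#f^{-1}(x)-1\bigr).
$$
Thus $f$ is injective exactly when $\ell(f)=0$. Our main result is:

\medskip
\noindent{\bf Theorem.} {\it Let $C$ be a very general complex curve of genus $g\geq 2$. For every smooth projective rational surface $X$, and every morphism $f:C\to X$ which is birational onto its image,
$$
g\leq 4\rho(X)+4\ell(f)+4 .
$$}

The countable union of subvarieties of $M_g$ that has to be removed does not depend on $X$. Non-rational surfaces are easily dealt with, and we get a negative answer to the Question.

\medskip
\noindent{\bf Corollary.} {\it Let $X$ be an irreducible complex algebraic surface, possibly singular or non-complete. Let $\tilde X$ be a smooth projective resolution of a compactification of $X$. If $g\geq 4\rho(\tilde X)+5$, the very general curve of genus $g$ has no injective morphism to $X$.}
\medskip

One step of the proof, Proposition B below, extends the theorem of Green and Griffiths [GG] (see also Yin [Y]) that the Faber--Pandharipande cycle $K_C\times K_C-(2g-2)\Delta_*K_C$ is non-torsion on the generic curve of genus $g\geq4$.

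\section{Preliminaries and outline of the proof}

We will work on the generic curve, where every first order deformation comes from a derivation of the ground field. Any object attached to the curve then deforms with it.

\medskip
\noindent{\bf Notation.}

\noindent $k$ is an algebraic closure of the function field $\CC(M_g)$;

\noindent $C$ is, from now on, the generic curve of genus $g$ over $k$;

\noindent $\gon(C)=\lfloor (g+3)/2\rfloor$ is its gonality [ACGH].

\noindent Given a smooth projective surface $X$ over $k$ and a morphism $f:C\to X$ birational onto its image $\Gamma$, we write $\rho=\rho(X)$ and $\ell=\ell(f)$.

\noindent $Q\subset C$ is the reduced preimage of the singular locus of $\Gamma$.

\noindent A point $q\in Q$ is a {\it cusp} if it is the only preimage of $f(q)$. At most $2\ell$ points of $Q$ are not cusps.

\subsection{Two consequences of genericity}

The obstruction to extending a derivation of $k$ to $\OO_C$ defines the Kodaira--Spencer map, which is an isomorphism
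\begin{equation}\label{KS}
\operatorname{Der}_{\CC}(k)\xrightarrow{\ \sim\ }H^1(C,T_C).
\end{equation}

\begin{lem}\label{onto}
Let $D$ be a simple normal crossing divisor on a smooth projective surface $S$ over $k$, having $C$ as a component. Then
$H^1(S,T_S(-\log D))\to H^1(C,T_C)$ is surjective.
\end{lem}

\begin{proof}
A derivation of $k$ extends locally to derivations of $\OO_S$ preserving the ideal of each component of $D$. The differences of these extensions define a class in $H^1(T_S(-\log D))$, which maps to the Kodaira--Spencer class of $C$. Now use (\ref{KS}).
\end{proof}

The next lemma is the usual bound on the characteristic series (cf.\ [AC]).

\begin{lem}\label{neg}
Suppose that $X$ is defined over an algebraically closed field $k_0$, with $\CC\subset k_0\subset k$, of transcendence degree less than $2g-3$ over $\CC$. Then $K_X\cdot\Gamma<0$ and $\Gamma^2>0$.
\end{lem}

\begin{proof}
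Let $N$ be the quotient of $f^*T_X$ by the saturation of $T_C$. It is a line bundle of degree at most $2g-2-K_X\cdot \Gamma$.

A derivation $\partial$ of $k$ over $k_0$ extends canonically to $\OO_X$. Comparing this extension with local extensions to $\OO_C$ gives a section of $N$, which depends linearly on $\partial$. If the section is zero, then $\partial$ preserves the ideal of $\Gamma$. It then extends to the normalization $C$ by Seidenberg's theorem [Se], so $\partial=0$ by (\ref{KS}).

Hence $h^0(N)\geq\dim \operatorname{Der}_{k_0}(k)>g$, which forces $\deg N>2g-2$. So $K_X\cdot\Gamma<0$, and $\Gamma^2>0$ by adjunction.
\end{proof}

\subsection{The two main steps}

The argument has two independent parts. In \S 3 we bound the number of cusps. From two suitable deformations of an embedded resolution of $\Gamma$ we construct a logarithmic $2$-form, whose residue on $C$ has many prescribed zeros but does not vanish at a chosen cusp. With too many cusps, this gives a pencil of small degree on $C$.

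\medskip
\noindent{\bf Proposition A.} {\it If $X$ is rational and $g\geq 4\rho+4\ell+5$, then $f$ has at most $\rho$ cusps.}
\medskip

In \S 4 we study the relation on $C\times C$ obtained by restricting the diagonal of $X$. We test it with $2$-forms, in the manner of Mumford [M], Voisin [V] and Green--Griffiths [GG]. As in Collino--Pirola [CP], we evaluate the resulting invariants on Schiffer variations. To treat several line bundles at once we need their invariants to be independent, and this will come from Gao's Ax--Schanuel theorem [G2]. Let $\Delta\subset C\times C$ be the diagonal.

\medskip
\noindent{\bf Proposition B.} {\it Let $Q\geq 0$ be any reduced divisor on $C$ with $h^0(\OO_C(Q))=1$. Let $L_1,\dots,L_e\in\Pic(C)_\QQ$, $e\geq 1$, be linearly independent, and let $a_1,\dots,a_e$ be non-zero rational numbers. Assume that:

(i) the class $\sum a_i\,L_i\times L_i\in\CH_0(C\times C)_\QQ$ is represented by a cycle supported on $\Delta\cup(Q\times Q)$;

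(ii) $K_C$ is a rational linear combination of the $L_i$ and of the points of $Q$.

\noindent Then $g\leq \deg Q+2e+1$.}
\medskip

The case $Q=0$, $e=1$, $L_1=K_C$ is the theorem of Green and Griffiths.

\subsection{Proof of the Theorem and of the Corollary}

Fix $\rho\geq1$ and $\ell\geq 0$ with $g\geq 4\rho+4\ell+5$. The triples consisting of a complex curve of genus $g$, a rational surface and a morphism with these invariants form countably many algebraic families. We must show that none of them dominates $M_g$. If one does, its fibre over the generic point has a $k$-point, and we obtain $f:C\to X$ over $k$ with the same invariants.

The surface $X$ is obtained from $\mathbf P^2$ or a Hirzebruch surface by fewer than $\rho$ blow-ups. It is therefore defined over a field of transcendence degree at most $2\rho<2g-3$, and Lemma \ref{neg} gives $\Gamma^2>0$.

Let $P$ be the kernel of $f^*:\Pic(X)_\QQ\to\Pic(C)_\QQ$. It is orthogonal to $\Gamma$, hence negative definite by the Hodge index theorem. So there is an orthogonal basis $H_1,\dots,H_\rho$ of $\Pic(X)_\QQ$ in which $H_{e+1},\dots,H_\rho$ is a basis of $P$. The classes $L_i=f^*H_i$, for $1\leq i\leq e$, form a basis of the image of $f^*$.

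Since $X$ is rational, its diagonal decomposes in $\CH^2(X\times X)_\QQ$ as
$$
\Delta_X=o\times X+X\times o+\sum_{i=1}^{\rho}\frac{1}{H_i^2}\,H_i\times H_i ,
$$
where $o$ is a point. The pull-back of the right-hand side by $f\times f$ is $\sum_{i\leq e}(H_i^2)^{-1}L_i\times L_i$. The pull-back of the left-hand side is represented by a cycle on $(f\times f)^{-1}(\Delta_X)$ ([F], \S 8.1), and this set lies in $\Delta\cup(Q\times Q)$. Thus hypothesis (i) of Proposition B holds. So does (ii), because $K_C$ differs from $f^*(K_X+\Gamma)$ by the conductor, which is supported on $Q$.

By Proposition A we have $\deg Q\leq \rho+2\ell<\gon(C)$, so $h^0(\OO_C(Q))=1$. Proposition B now gives $g\leq 3\rho+2\ell+1$, a contradiction. This proves the Theorem.

\medskip
For the Corollary, note that an injective morphism is birational onto its image. Apart from finitely many curves, a curve which injects into $X$ meets the locus over which the resolution is an isomorphism, and so injects into $\tilde X$. If $\tilde X$ is rational, the Theorem applies.

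Suppose that $\tilde X$ is not rational and that the statement fails. As above, we get a morphism $C\to\tilde X_k$ birational onto its image $\Gamma$. Lemma \ref{neg}, with $k_0=\CC$, gives $K_{\tilde X}\cdot\Gamma<0$. Since $\Gamma$ is not defined over $\CC$, it is not a component of a pluricanonical divisor defined over $\CC$. Hence all plurigenera of $\tilde X$ vanish, and $\tilde X$ is ruled over a complex curve of positive genus. The curve $C$ is then a cover of this fixed curve. But such covers depend on at most $2g-2<3g-3$ moduli. \hfill$\Box$

\section{Logarithmic forms and cusps}

In this section $X$ is rational. Let $\pi:S\to X$ be the minimal sequence of blow-ups for which $D=\pi^{-1}(\Gamma)_{\rm red}$ has simple normal crossings. We identify $C$ with the strict transform of $\Gamma$. It meets the rest of $D$ transversally at the points of $Q$. Put
$$
\EE=\Omega^1_S(\log D),\qquad\text{so that}\qquad \textstyle\bigwedge^2\EE=\OO_S(K_S+D).
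$$

\subsection{A computation at a cusp}

For a cusp $q$, let $D_q$ be the reduced exceptional divisor over $f(q)$. It is a tree of smooth rational curves with negative definite intersection matrix, and it meets the rest of $D$ only at $q$. The component $E_q$ through $q$ is the last exceptional curve. It has self-intersection $-1$ and meets exactly two other components of $D_q$. Therefore
\begin{equation}\label{num}
D_q\cdot E_q=1,\qquad (K_S+C)\cdot E_q=0 .
\end{equation}
Choose local parameters $u,y$ at $q$ with $E_q=\{u=0\}$ and $C=\{y=0\}$. The divisor $D_q+E_q$ cuts out on $C$ the subscheme $2q=\{u^2=y=0\}$.

\begin{lem}\label{regular}
For $w\in H^0(S,K_S+D)$, the residue of $w$ along $C$ is a section of $K_C+Q$ with no pole at the cusps.
\end{lem}

\begin{proof}
The residues of $w$ along the components of $D$ are $1$-forms with at most simple poles, at the nodes of $D$. At each node, their own residues on the two branches are opposite. Adding the residue formulas on all components of $D_q$ shows that the residue at $q$ is zero.
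\end{proof}

\begin{lem}\label{cusp}
Let $s,s'$ be sections of $\EE$ over the subscheme $D_q+E_q$, whose residues along $C$ are the functions $1$ and $u$ on $2q$. Then, for some integer $m>0$,
$$
(s\wedge s')_{|2q}=m\,u\,\frac{du}{u}\wedge\frac{dy}{y}.
$$
\end{lem}

\begin{proof}
First let $\sigma$ be any section of $\EE$ over $D_q$. Its residue along a component $D_i$ of $D_q$ is a constant $r_i$. Let $r$ be its residue along $C$ at $q$.

Take a rational function $t$ on $S$ with $\dv(t)=D_i+G$, where $G$ does not contain $D_i$ and avoids the nodes of $D$. Then $\sigma-r_i\,dt/t$ restricts to a rational $1$-form on $D_i$. Since $G\cdot D_i=-D_i^2$, the residue formula for this form reads
$$
\Bigl(rC+\sum_j r_jD_j\Bigr)\cdot D_i=0 .
$$
This holds for every $i$. By negative definiteness, $r_j=rm_j$, where $m_j>0$ is the multiplicity of $D_j$ in $\pi^*\Gamma$.

Applied to $s$, this gives $s(q)=dy/y+m\,du/u$ with $m>0$.

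Applied to $s'$, it shows that all residues of $s'_{|D_q}$ vanish. On each component, $s'$ is then a regular $1$-form on $\mathbf P^1$, so $s'_{|D_q}=0$. Thus $s'$ is a section of $\EE\otimes\OO_{E_q}(-D_q)$. Its residue along $E_q$ is a section of $\OO_{E_q}(-D_q)$, which has degree $-1$ by (\ref{num}), so this residue is zero. Hence $s'$ has no term in $du/u$, and $s'_{|2q}=u\,dy/y$. The formula follows.
\end{proof}

\subsection{Sections with prescribed residues}

Let $\omega$ be a non-zero regular $1$-form on $C$. Since $H^1(K_S)=0$, it is the residue of a form $\Omega\in H^0(K_S+C)$. Let $Z$ be the zero divisor of $\Omega$ as a section of $K_S+D$. Contraction with $\Omega$ and with $\omega$ gives two exact sequences
$$
\begin{array}{ccccccccc}
0&\to& T_S(-\log D)&\xrightarrow{\ \Omega\ }&\EE&\to&\EE_{|Z}&\to&0\\
&&\downarrow&&\downarrow&&\downarrow&&\\
0&\to& T_C&\xrightarrow{\ \omega\ }&\OO_C&\to&\OO_{\dv(\omega)}&\to&0 .
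\end{array}
$$
The first vertical map is restriction to $C$, and the other two are given by the residue along $C$. With a suitable choice of sign, the diagram commutes.

\begin{lem}\label{codim}
The image of $H^0(\EE_{|Z})\to H^0(\OO_{\dv(\omega)})$ has codimension at most $\rho$.
\end{lem}

\begin{proof}
All components of $D$ other than $C$ are rational. By the residue sequence, the kernel of $H^1(\EE)\to H^1(\OO_C)$ is therefore the quotient of $H^1(\Omega^1_S)$ by the classes of the components of $D$. As $S$ is rational, this quotient has dimension $\rho-1$.

Using Lemma \ref{onto}, fix a linear section of $H^1(T_S(-\log D))\to H^1(T_C)$. For $r\in H^0(\OO_{\dv(\omega)})$, let $\xi(r)$ be the resulting lift of the coboundary of $r$. Its contraction with $\Omega$ lies in the kernel just described. Hence this contraction vanishes for $r$ in a subspace of codimension at most $\rho-1$.

For such an $r$, the class $\xi(r)$ is the coboundary of some $s\in H^0(\EE_{|Z})$. The residue of $s$ has the same coboundary as $r$, so it differs from $r$ by a constant. The image and the constants together thus span a subspace of codimension at most $\rho-1$.
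\end{proof}

\subsection{Proof of Proposition A}

The hypothesis says that $\gon(C)\geq 2\rho+2\ell+4$. Suppose that $q_0,\dots,q_\rho$ are distinct cusps, and put $A=2q_0+\dots+2q_\rho$. Since $\deg A+1<\gon(C)$, the system $|K_C-A|$ has no base point. Choose $\omega$ with
$$
\dv(\omega)=A+R,\qquad R\cap Q=\emptyset ,
$$
and define $\Omega$ and $Z$ as above.

As a section of $K_S+C$, the form $\Omega$ vanishes at each $q_j$. By (\ref{num}) it then vanishes along $E_{q_j}$. Therefore $Z\geq D_{q_j}+E_{q_j}$ for all $j$.

Consider the sections of $\EE_{|Z}$ whose residue vanishes on the subscheme $R$. By Lemma \ref{codim}, their residues fill a subspace of codimension at most $\rho$ in
$$
H^0(\OO_A)=\bigoplus_{j=0}^{\rho}H^0(\OO_{2q_j}).
$$
There are $\rho+1$ summands, so this subspace projects onto one of them, say the first. We can thus find $s,s'\in H^0(\EE_{|Z})$ whose residues vanish on $R$ and are equal to $1$ and $u$ on $2q_0$.

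Since $H^1(\OO_S)=0$, the section $s\wedge s'$ of $\OO_Z(K_S+D)$ extends to a form $w\in H^0(K_S+D)$. Let $w_C$ be its residue along $C$. On $R$, both $s$ and $s'$ lie in the kernel of the residue map $\EE_{|C}\to\OO_C$, which is a line bundle. Hence $w_C$ vanishes on $R$. By Lemma \ref{regular}, $w_C$ is regular at all cusps, and by Lemma \ref{cusp} it does not vanish at $q_0$.

The rational function $w_C/\omega$ therefore has a pole at $q_0$. Its polar divisor is at most $A$ plus the sum of the points of $Q$ which are not cusps. This gives $\gon(C)\leq 2\rho+2+2\ell$, a contradiction. \hfill$\Box$

\section{Zero-cycles on the square of the generic curve}

In this section $g\geq 4$, and no surface $X$ is involved.

\subsection{Invariants attached to Schiffer variations}

For each point $p\in C$, fix a local parameter $z$. The polar part $z^{-1}d/dz$ defines a class in $H^1(T_C)$, the Schiffer variation at $p$. By (\ref{KS}), there is a $\CC$-derivation $\partial_p$ of $k(C)$ which preserves $k$ and the local rings $\OO_x$ for $x\neq p$, and such that $\partial_p-z^{-1}d/dz$ preserves $\OO_p$.

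Let $\omega\in H^0(K_C-p)$, and write $\omega=(\dot\omega(p)z+\cdots)\,dz$. If $t$ is a local parameter at a point $x$, the function $(\omega/dt)\,\partial_pt$ is regular at $x$. Its value at $x$ does not depend on $t$, and we denote it by $\delta_{p,\omega}(x)$. We have
\begin{equation}\label{values}
\delta_{p,\omega}(p)=\dot\omega(p),\qquad
\delta_{p,\omega}(x)=0\quad\text{if } x\neq p \text{ and }\omega(x)=0 .
\end{equation}

\begin{lem}\label{chow}
(i) The function $\delta_{p,\omega}$ induces a homomorphism $\Pic(C)_\QQ\to k$, and $\delta_{p,\omega}(K_C)=\dot\omega(p)$.

(ii) Let $p\neq p'$ and $\omega,\eta\in H^0(K_C-p-p')$. The function
$$
\Theta(x,y)=\delta_{p,\omega}(x)\,\delta_{p',\eta}(y)-\delta_{p',\omega}(x)\,\delta_{p,\eta}(y)
$$
vanishes on $\Delta$ and induces a homomorphism $\CH_0(C\times C)_\QQ\to k$.
\end{lem}

\begin{proof}
We begin with (ii). The derivations $\partial_p,\partial_{p'}$ define a map $\Omega_{k/\CC}\to V=k^2$. Let $\epsilon_1,\epsilon_2$ be the standard basis of $V$. For a smooth $k$-variety $Y$, pushing out $\Omega_{Y/\CC}$ along this map gives an extension
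$$
0\to V\otimes\OO_Y\to\Omega'_Y\to\Omega_{Y/k}\to 0 ,
$$
with a derivation $d':\OO_Y\to\Omega'_Y$. It is functorial in $Y$, and $\Omega'_{\operatorname{Spec}k}=V$.

On $k(C)$, the derivation $d'-\epsilon_1\partial_p-\epsilon_2\partial_{p'}$ is $k$-linear. Hence
$$
\tilde\omega=\frac{\omega}{dt}\,\bigl(d't-(\partial_pt)\,\epsilon_1-(\partial_{p'}t)\,\epsilon_2\bigr)
$$
does not depend on $t$. It is a global section of $\Omega'_C$, because $\omega$ vanishes at $p$ and $p'$. Its pull-back to a point $x$ is
$$
x^*\tilde\omega=-\delta_{p,\omega}(x)\,\epsilon_1-\delta_{p',\omega}(x)\,\epsilon_2 .
$$
Thus $x^*\tilde\omega\wedge y^*\tilde\eta=\Theta(x,y)\,\epsilon_1\wedge\epsilon_2$.

For $x\neq p,p'$, both $x^*\tilde\omega$ and $x^*\tilde\eta$ are multiples of $(\partial_pt)(x)\epsilon_1+(\partial_{p'}t)(x)\epsilon_2$. For $x=p$ both are multiples of $\epsilon_1$, and for $x=p'$ both are multiples of $\epsilon_2$. So $\Theta(x,x)=0$.

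Now let $Y$ be a smooth projective curve, $\varphi\in k(Y)^*$, and $\sigma$ a global section of $\bigwedge^j\Omega'_Y$. Under the projection $\bigwedge^{j+1}\Omega'_Y\to\bigwedge^jV\otimes K_Y$, the form $\sigma\wedge d'\varphi/\varphi$ becomes a rational $1$-form with values in $\bigwedge^jV$. Its residue at $y$ is $\operatorname{ord}_y(\varphi)\,y^*\sigma$. By the residue formula,
$$
\sum_{y\in Y}\operatorname{ord}_y(\varphi)\,y^*\sigma=0 .
$$
For any morphism $(a,b):Y\to C\times C$, we apply this to $\sigma=a^*\tilde\omega\wedge b^*\tilde\eta$. This proves (ii).

The same construction with the single derivation $\partial_p$, with $Y=C$ and $\sigma=\tilde\omega$, shows that $\delta_{p,\omega}$ vanishes on principal divisors. Its value on $K_C=\dv(\omega)$ is given by (\ref{values}).
\end{proof}

\subsection{Independence of the invariants}

Let $\mathfrak A^m$ be the $m$-th fibre power of the universal abelian variety over $A_g$, taken with a level structure. It is uniformized by
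$$
\mathbf u:\mathcal D=\mathfrak H_g\times(\CC^g)^m\to\mathfrak A^m,
$$
where $\mathfrak H_g$ is the Siegel upper half-space. We use the following form of the Ax--Schanuel theorem [G2].

\medskip
\noindent{\bf Theorem (Gao).} {\it Let $U\subset\mathcal D$ be a connected locally closed complex submanifold, and let $W$ be the smallest weakly special subvariety of $\mathfrak A^m$ containing $\mathbf u(U)$. Then
$$
\dim U^{\rm Zar}+\dim \mathbf u(U)^{\rm Zar}\geq \dim U+\dim W .
$$}

We also need two facts on weakly special subvarieties (see [G1], [G2]). The image of $W$ in $A_g$ is weakly special; since $\mathrm{Sp}_{2g}$ is simple, this image is a point or all of $A_g$ as soon as it contains a Hodge generic point. If $W$ dominates $A_g$, it is a component of a subgroup scheme defined by integral linear relations among the $m$ coordinates.

\begin{lem}\label{span}
Let $\Lambda\subset\Pic(C)_\QQ$ be a subspace of dimension at most $g$. For general $\eta\in H^0(K_C)$, the functionals $\delta_{p,\eta}$, where $p$ runs over the zeros of $\eta$, span $\Hom_\QQ(\Lambda,k)$ over $k$.
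\end{lem}

\begin{proof}
We may assume that $\eta$ has simple zeros.

\smallskip
{\it Step 1: the degree lies in the span.} Let $v$ be the rational vector field with $\eta(v)=1$. The derivation $\sum_p\dot\eta(p)^{-1}\partial_p-v$ preserves every local ring of $C$. By (\ref{KS}) it is zero on $k$. It is thus a regular vector field, and so it is zero. Hence $\sum_p\dot\eta(p)^{-1}\delta_{p,\eta}(x)=1$ for every point $x$.

It remains to show that the $\delta_{p,\eta}$ span $\Hom(\Lambda^0,k)$, where $\Lambda^0\subset\Lambda$ is the subspace of classes of degree zero. Let $M_1,\dots,M_m$ be divisors whose classes form a basis of $\Lambda^0$.

\smallskip
{\it Step 2: translation into periods.} Spread $C$ out to a family of non-hyperelliptic curves $C_b$ over a smooth complex variety $B$, with bijective Kodaira--Spencer maps. We may assume that each $M_j=\sum n_{jx}\,x$ is a combination of sections $x$. Let $\mathcal H\to B$ be the bundle of non-zero regular $1$-forms. It has dimension $4g-3$.

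For $(b,\eta)\in\mathcal H$, let $T_\eta\subset T_bB=H^1(T_{C_b})$ be the kernel of cup-product with $\eta$. It has dimension $2g-3$. If the zeros of $\eta$ are simple, it is spanned by the Schiffer variations at these zeros. For $\xi\in T_\eta$, the form $\eta$ lifts to a $1$-form $\tilde\eta$ along $C_b$ on the first order deformation $\xi$, uniquely up to a constant. We obtain a linear map
\begin{equation}\label{inv}
T_\eta\to\CC^m,\qquad \xi\mapsto\Bigl(\sum_x n_{jx}\,(x^*\tilde\eta)(\xi)\Bigr)_{j},
\end{equation}
which depends algebraically on $(b,\eta)$. Over $k$, it sends $\partial_p$ to $(-\delta_{p,\eta}(M_j))_j$, as we saw in the proof of Lemma \ref{chow}. Surjectivity is an open condition, so it is enough to prove that (\ref{inv}) is surjective at one complex point of $\mathcal H$.

Over a small ball in $B$, consider the holomorphic map
$$
\Phi=(\Pi,F):\mathcal H\to\CC^{2g}\times\CC^m .
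$$
Here $\Pi$ lists the periods of $\eta$, and $F_j$ is the integral of $\eta$ over a chain with boundary $M_j$. Take a tangent vector in $\ker d\Pi$, with image $\xi$ in $T_bB$. Along this vector the periods are stationary. So the total differential of a multivalued primitive of the varying form is single-valued along $C_b$, and is a lift $\tilde\eta$. Hence $\xi\in T_\eta$, and $dF$ is given on this vector by (\ref{inv}). It therefore suffices to show that $\Phi$ is a submersion somewhere.

\smallskip
{\it Step 3: the rank of $\Phi$.} Suppose that $\Phi$ is nowhere a submersion. Choose a point $(b,\eta)$ of maximal rank, with $b$ very general. Then the Jacobian of $C_b$ is Hodge generic, and the classes $M_j(b)$ are independent in it.

Near $(b,\eta)$, the fibre of $\Phi$ is a manifold of dimension greater than $2g-3-m>0$. A regular form is determined by its periods, so this fibre embeds locally in $B$. By the infinitesimal Torelli theorem it also embeds locally in $\mathfrak H_g$. Let $U\subset\mathcal D$ be its image under $b\mapsto(\tau,z_1,\dots,z_m)$, where $\tau$ is the normalized period matrix and $z_j$ is the Abel--Jacobi vector of $M_j$. By the two facts recalled above, $W=\mathfrak A^m$.

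Let $\alpha\neq0$ and $\beta$ be the vectors of $A$-periods and $B$-periods of $\eta$. The manifold $U$ satisfies the $g+m$ independent linear equations
$$
\tau\alpha=\beta,\qquad {}^t\alpha\, z_j=F_j(b,\eta)\quad(1\leq j\leq m).
$$
Thus $\dim U^{\rm Zar}\leq\dim\mathcal D-g-m$. Also $\dim\mathbf u(U)^{\rm Zar}\leq \dim B=3g-3$. Gao's theorem gives $\dim U\leq 2g-3-m$, a contradiction.
\end{proof}

\subsection{Proof of Proposition B}

Assume that $g\geq\deg Q+2e+2$. Let $\Lambda$ be the span of the $L_i$. On $\Hom(\Lambda,k)$ we have the non-degenerate symmetric form
$$
\langle v,w\rangle=\sum a_i\,v(L_i)\,w(L_i).
$$

Let $p\neq p'$ be points outside $Q$. Let $\omega\in H^0(K_C-Q-p-p')$ and $\eta\in H^0(K_C-p-p')$. The function $\Theta$ of Lemma \ref{chow} vanishes on $\Delta$, and by (\ref{values}) it vanishes on $Q\times Q$. Hypothesis (i) therefore gives
\begin{equation}\label{sym}
\langle\delta_{p,\omega},\delta_{p',\eta}\rangle=\langle\delta_{p',\omega},\delta_{p,\eta}\rangle .
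\end{equation}
By hypothesis (ii), some $\kappa\in\Lambda$ differs from $K_C$ by a combination of points of $Q$. For $p\notin Q$ and $\omega\in H^0(K_C-Q-p)$, Lemma \ref{chow} and (\ref{values}) give
\begin{equation}\label{kappa}
\delta_{p,\omega}(\kappa)=\dot\omega(p).
\end{equation}

Call a tuple $(p_0,\dots,p_e)$ of distinct points {\it good} if it avoids $Q$ and if $Q+2p_0+\dots+2p_e$ imposes independent conditions on $H^0(K_C)$. The general tuple is good. Indeed $h^0(K_C-Q)=g-\deg Q\geq 2e+2$, and in characteristic zero a general double point imposes two conditions on any space of sections of dimension at least two.

Since $e+1<\gon(C)$, any $e+1$ distinct points impose independent conditions on $H^0(K_C)$. So the forms which vanish on some tuple that is not good lie in a set of dimension at most $e+(g-e-1)<g$. We can thus choose $\eta$ with simple zeros, satisfying Lemma \ref{span}, and such that any $e+1$ of its zeros form a good tuple.

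Choose zeros $p_1,\dots,p_e$ of $\eta$ for which the $v_i=\delta_{p_i,\eta}$ form a basis of $\Hom(\Lambda,k)$. Let $p_0$ be another zero, and write $\delta_{p_0,\eta}=\sum_{i=1}^e c_iv_i$. As the tuple is good, there is a form
$$
\omega\in H^0(K_C-Q-p_0-2p_1-\dots-2p_e)\qquad\text{with}\qquad\dot\omega(p_0)\neq0 .
$$
Put $w_i=\delta_{p_i,\omega}$ for $0\leq i\leq e$. Using (\ref{sym}) twice, we find for $1\leq j\leq e$ that
$$
\langle w_0,v_j\rangle=\langle w_j,\delta_{p_0,\eta}\rangle
=\sum_{i=1}^e c_i\langle w_j,v_i\rangle=\sum_{i=1}^e c_i\langle w_i,v_j\rangle .
$$
Hence $w_0=\sum c_iw_i$. Evaluating on $\kappa$ and using (\ref{kappa}), we obtain
$$
\dot\omega(p_0)=\sum_{i=1}^e c_i\,\dot\omega(p_i)=0,
$$
contrary to the choice of $\omega$. \hfill$\Box$

\begin{rmk}
We do not claim that the bound of the Theorem is sharp. The general curve of genus $g$ has a nodal plane model of degree $\lceil 2g/3\rceil+2$. The least value of $\rho(X)+\ell(f)$ for the very general curve therefore lies between $g/4-1$ and $2g^2/9+O(g)$.
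\end{rmk}

\end{document}
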